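\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{definition}
\newtheorem{remarkx}[subsection]{Remark}
\newenvironment{remark}{\begin{remarkx}}{\hfill$\Diamond$\end{remarkx}}
\newtheorem{examplex}[subsection]{Example}
\newenvironment{example}{\begin{examplex}}{\hfill$\Diamond$\end{examplex}}
\newcommand{\Subsection}[1]{\par\bigskip\noindent\textbf{#1.}\par\nopagebreak}

\newcommand\cC{\mathcal C}
\newcommand\atom[1]{\langle #1\rangle}
\newcommand\htimes[1]{\underset{#1}{\overset{h}{\times}}}
\DeclareMathOperator\maps{maps}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Cut{Cut}

\title[Cuts, excision, and the (op)lax square]{Cuts, excision, and the (op)lax square of an $(\infty,n)$-category}
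\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd and Scheimbauer define (op)lax transformations into an $(\infty,n)$-category $\cC$ by means of a $2n$-fold simplicial space $\cC^\Box$. Their main theorem says that $\cC^\Box$ is a double $(\infty,n)$-category. The difficult step is to show that certain pushouts of computads are homotopy pushouts. We give a short, self-contained proof of the theorem, including this step. We work directly with multisimplicial nerves and vary only one index at a time. In a well-chosen direction, the factorizations of a pasting diagram form a poset of sets, and its proper part is contracted by taking the union with one of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives an elementary answer to the following question. A lax transformation between functors of $(\infty,n)$-categories assigns to each cell of the source a diagram in the target, whose shape grows more intricate with the dimension. Why do these diagrams compose, coherently and in every direction?

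Johnson-Freyd and Scheimbauer \cite{JFS} made the question precise, and based their twisted field theories and higher Morita categories on the answer. The theorem is theirs, and our contribution is the proof. We begin with an informal account of both.

\Subsection{The (op)lax square}

Let $\Theta^{\vec k}$ be the free strict $n$-category on a $k_1\times\dots\times k_n$ grid of composable $n$-cells. The computad $\Theta^{\vec k;\vec l}$ of \cite{JFS} is the Gray tensor product of two such grids. For instance, $\Theta^{1;1}$ is a square filled by a noninvertible $2$-cell. The \emph{(op)lax square} of a complete $n$-fold Segal space $\cC$ is given by the derived mapping spaces
\[ \cC^\Box_{\vec k;\vec l}=\maps^h(\Theta^{\vec k;\vec l},\cC). \]
In Section~\ref{sec.main} we prove:

\begin{theorem}[{\cite[Theorem 5.11]{JFS}}]\label{thm.main}
Let $\cC$ be a complete $n$-fold Segal space. Then $\cC^\Box_{\vec k;\vec l}$ is a complete $n$-fold Segal space in $\vec k$ for each fixed $\vec l$, and in $\vec l$ for each fixed $\vec k$. That is, $\cC^\Box$ is a complete $n$-fold Segal object internal to complete $n$-fold Segal spaces.
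\end{theorem}

The Segal condition asserts that the strict pushouts which assemble $\Theta^{\vec k;\vec l}$ are homotopy pushouts. This is where the work lies.

\begin{remark}
The proof printed in \cite{JFS} is brief because it takes this point to follow from the fact that the pushouts are along inclusions (Lemmas 5.2 and 5.8 and Remark 5.3 there). That reason alone is not enough. Take the computad with one object and one further generator, of dimension $2$, and glue two copies along the object. After geometric realization, the map from the pushout of the nerves to the nerve of the pushout is
\[ \mathbb{CP}^\infty\vee\mathbb{CP}^\infty\longrightarrow\mathbb{CP}^\infty\times\mathbb{CP}^\infty, \]
and already a constant $\cC$ can tell these apart. So a complete proof has to use the combinatorics of $\Theta^{\vec k;\vec l}$.
\end{remark}

\Subsection{Pasting theorems and cuts}

The missing ingredient is a pasting theorem. The closest earlier work is that of Campion \cite{CamPaste}, who proved one for Forest's torsion-free complexes \cite{Forest} in the model of $\Theta$-spaces, and used it to construct the Gray tensor product of $(\infty,n)$-categories \cite{CamGray}. Chanavat \cite{Chanavat} extended the pasting theorem by the same method. For other treatments of Gray products see \cite{Loubaton,KN}. A pasting theorem for Steiner complexes is also stated in \cite[Corollary 6.4.6]{Moduli}; we have seen only excerpts of that preprint, and do not compare proofs with it.

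Campion's method is to contract the poset of all $\Theta$-shaped decompositions of a cell. He reduces it, by several applications of Quillen's Theorem~A, to decompositions in a single direction. He then compares the nerve with an auxiliary presheaf of spaces, using cartesian closedness and a separate argument for the objects of $\Theta$.

We never form the poset of all decompositions. The nerve of a pasting diagram is a multisimplicial set, and we may fix all of its indices but one. What remains is the nerve of an ordinary category. The factorizations there of a morphism which uses the whole diagram are described by certain sets of generators, which we call \emph{cuts}. If the diagram is not a single generator with its boundary, then in a suitable direction there is a proper cut $U$ such that $V\cup U$ is proper for every proper cut $V$. The inclusions
\[ V\subseteq V\cup U\supseteq U \]
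contract the poset of proper cuts, so the factorizations can be adjoined by filling inner horns. This gives an excision theorem (Theorem~\ref{thm.excision}), from which both the Segal condition and completeness follow. We need no theory of torsion-free complexes, no Gray product of weak higher categories, and no comparison of models.

Several ideas are borrowed. The language of chain complexes and the inequality in Lemma~\ref{lem.positive} are Steiner's \cite{Steiner}, and it is known that cells in this setting can be treated as sets \cite{Forest}. Induction on subcomplexes, driven by a contractible poset of factorizations, is Campion's strategy, and chains of cuts are a version of his one-directional decompositions. Our choice of direction, and the relation $b\to b'$ in Proposition~\ref{prop.contractible}, correspond to the frame dimension and the maximal flow graph in \cite{Had}. The plan for completeness, which is to contract the boundary first and the one remaining cell afterwards, comes from \cite{JFS}. We use no result of \cite{JFS} and no earlier pasting theorem.

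\Subsection{Organization of the paper}

Section~\ref{sec.segal} recalls Segal spaces, with the two facts about them that we quote. Section~\ref{sec.complexes} describes the computads $\Theta^{\vec k;\vec l}$ by chain complexes. Section~\ref{sec.cuts} contains the combinatorics. We prove excision in Section~\ref{sec.excision} and Theorem~\ref{thm.main} in Section~\ref{sec.main}.

\section{Complete \texorpdfstring{\lowercase{$n$}}{n}-fold Segal spaces}\label{sec.segal}

We follow the conventions of \cite{JFS}. Multisimplicial sets are regarded as levelwise discrete multisimplicial spaces, and posets are identified with their nerves. Trailing zeros are omitted from multi-indices, and $(d)$ stands for a string of $d$ ones.

\begin{definition}
An $r$-fold simplicial space $\cC$ is an \emph{$r$-fold Segal space} if fixing all indices but one always gives a Segal space, and each $\cC_{k_1,\dots,k_{i-1},0,\bullet,\dots,\bullet}$ is essentially constant. It is \emph{complete} if all of these Segal spaces are complete.
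\end{definition}

A complete $n$-fold Segal space is regarded as a complete $2n$-fold Segal space which is constant in the last $n$ indices. This is how computads of dimension up to $2n$ are mapped into it.

Let $E$ be the nerve of the groupoid with two uniquely isomorphic objects. Call a simplicial space $X$ \emph{$E$-local} if $X_0\to\maps^h(E,X)$ is an equivalence. Homotopy limits of $E$-local objects are $E$-local. So are constant simplicial spaces, because $E$ is weakly contractible. We quote two standard facts about a Segal space $X$.
\begin{itemize}
\item It is complete if and only if it is $E$-local \cite[Theorem 6.2]{Rezk}.
\item The functor $\maps^h(-,X)$ takes inner anodyne maps of simplicial sets to equivalences \cite[Section 3]{JT}.
\end{itemize}

\begin{lemma}\label{lem.fiber}
Let $X\to Y$ be a map of simplicial spaces, and regard $Y_0$ as a constant simplicial space. If $Y$ and $X\times^h_Y Y_0$ are $E$-local, then so is $X$.
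\end{lemma}

\begin{proof}
The map $Y_0\to Y$ is an equivalence in degree $0$ and after applying $\maps^h(E,-)$. The same is therefore true of its pullback $X\times^h_Y Y_0\to X$.
\end{proof}

\begin{lemma}\label{lem.levelwise}
Let $A\to B$ be a map of $r$-fold simplicial sets. Suppose that, for some $i$, it is inner anodyne whenever all indices but the $i$th are fixed. Then $\maps^h(B,\cC)\to\maps^h(A,\cC)$ is an equivalence for every $r$-fold Segal space $\cC$.
\end{lemma}

\begin{proof}
Write the $i$th index first. The homotopy end formula expresses $\maps^h(A,\cC)$, naturally in $A$, as a homotopy limit of spaces $\maps^h(A_{\bullet,\vec m},\cC_{\bullet,\vec m'})$. Each $\cC_{\bullet,\vec m'}$ is a Segal space.
\end{proof}

\begin{lemma}\label{lem.poset}
Let $Q$ be a poset with least element $0$ and greatest element $1\ne0$, and suppose that $Q\setminus\{0,1\}$ is weakly contractible. Let $Q'\subseteq Q$ be the simplicial subset of chains which do not contain both $0$ and $1$. Then $Q'\to Q$ is inner anodyne.
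\end{lemma}

\begin{proof}
For a simplicial set $P$, put $\Phi P=\Delta^0\star P\star\Delta^0$ and $\Psi P=(\Delta^0\star P)\cup_P(P\star\Delta^0)$. Both functors preserve connected colimits. Hence the inclusions $P'\subseteq P$ for which $\Psi P\cup\Phi P'\to\Phi P$ is inner anodyne form a saturated class. The horn $\Lambda^k_i\subseteq\Delta^k$ gives the inner horn $\Lambda^{k+2}_{i+1}\subseteq\Delta^{k+2}$, so the class contains all anodyne maps.

Take $P=Q\setminus\{0,1\}$, and let $P'$ be one of its vertices. Then $Q'\to Q$ is the composite
\[ \Psi P\longrightarrow\Psi P\cup\Phi P'\longrightarrow\Phi P, \]
whose first map is a pushout of $\Lambda^2_1\subseteq\Delta^2$.
\end{proof}

\section{Walking morphisms as chain complexes}\label{sec.complexes}

This section sets up the notation of \cite{Steiner} and expresses $\Theta^{\vec k;\vec l}$ in it.

Consider a chain complex of free abelian groups with a finite homogeneous basis, in degrees $\ge0$. An \emph{element} will always mean a basis element, and a \emph{vertex} is an element of degree $0$. We assume that the map $\epsilon$ sending every vertex to $1$ satisfies $\epsilon\partial=0$.

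For a chain $c$, write $c(a)$ for the coefficient of the element $a$, and say that $a$ \emph{occurs} in $c$ if $c(a)\neq0$. Write $c\ge0$ if all coefficients are nonnegative, and $c|_U$ for the part of $c$ supported on a set $U$ of elements. Let $\partial c=\partial^+c-\partial^-c$ be the decomposition into positive and negative parts. An element $b$ \emph{consumes} the elements occurring in $\partial^-b$ and \emph{produces} those occurring in $\partial^+b$. Finally, set $\atom b^\pm_q=0$ for $q>|b|$, $\atom b^\pm_{|b|}=b$, and $\atom b^\pm_q=\partial^\pm\atom b^\pm_{q+1}$ for $q<|b|$.

\begin{definition}
Such a complex is a \emph{Steiner complex} if $\epsilon\atom b^\pm_0=1$ for every element $b$, and the elements can be totally ordered so that $a<b$ when $b$ consumes $a$, and $b<a$ when $b$ produces $a$. A \emph{morphism} is a chain map which preserves $\epsilon$ and nonnegative chains.
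\end{definition}

These are the finite complexes with strongly loop-free unital bases of \cite{Steiner}. We fix an order on each of them. The first condition implies that every element of positive degree both consumes and produces something. Tensor products of Steiner complexes, with
\[ \partial(a\otimes b)=\partial a\otimes b+(-1)^{|a|}a\otimes\partial b, \]
are again Steiner complexes \cite[Example 3.10]{Steiner}.

\begin{definition}
A \emph{cell} of $K$ is a family $x=(x_q^-,x_q^+)_{q\ge0}$ of nonnegative $q$-chains, almost all zero, with $\epsilon x_0^\pm=1$ and $\partial x_{q+1}^\pm=x_q^+-x_q^-$. The cell $d_j^\pm x$ agrees with $x$ below degree $j$, has both entries $x_j^\pm$ in degree $j$, and vanishes above. If $d_j^+y=d_j^-z$, the \emph{composite} of $y$ and $z$ is $y\#_jz=y+z-d_j^+y$. The cells form a strict $\omega$-category $\nu K$.
\end{definition}

Each $\atom b$ is a cell, called the \emph{atom} of $b$. Its two entries in any degree below $|b|$ are nonzero and have disjoint supports.

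A \emph{subcomplex} is always spanned by elements, and we identify it with its set of elements. The \emph{closure} $\cl(-)$ of an element, cell or morphism is the smallest subcomplex containing it (or its image). A \emph{facet} of $K$ is an element which is neither consumed nor produced. Thus $K$ is the union of the closures of its facets.

\begin{example}
The Steiner complex $\Theta^{\vec k}$ has as elements of degree $q$ the symbols $(p_1,\dots,p_q;v)$ with $1\le p_i\le k_i$ and $0\le v\le k_{q+1}$. Its differential is
\[ \partial(p_1,\dots,p_q;v)=(p_1,\dots,p_{q-1};p_q)-(p_1,\dots,p_{q-1};p_q-1), \]
and it is ordered lexicographically by $(p_1-\frac12,\dots,p_q-\frac12,v)$. It is cosimplicial in each index. Monotone maps $\phi_i:[k_i]\to[k_i']$ send $(p_1,\dots,p_q;v)$ to the sum of all $(p'_1,\dots,p'_q;\phi_{q+1}(v))$ with $\phi_i(p_i-1)<p_i'\le\phi_i(p_i)$.

We write $D_d=\Theta^{(d)}$, and $\partial D_d$ for $D_d$ without its top element. A morphism $D_d\to K$ is the same as a cell which vanishes above degree $d$.
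\end{example}

\begin{definition}
A \emph{grid} in $K$ is a morphism $\Theta^{\vec k}\to K$. For $K$ of dimension at most $r$, the grids with $\vec k\in\mathbb N^r$ form an $r$-fold simplicial set $NK$.
\end{definition}

Concretely, a grid is an array of cells, composable by $\#_j$ in the $(j+1)$st direction; the first vanishing index and all later ones are ignored. So $NK$ is the iterated nerve of $\nu K$. The \emph{composite} of a grid is the cell obtained by composing the whole array.

We now recall the computads of \cite[Proposition 3.5 and Definition 5.7]{JFS}. If $i$ or $j$ vanishes, $\Theta^{(i);(j)}$ is a globe. Otherwise its boundary is glued, as in a product of globes, from two copies $s_h,t_h$ of $\Theta^{(i-1);(j)}$ and two copies $s_v,t_v$ of $\Theta^{(i);(j-1)}$. There is one more generator. For odd $i$ it goes from a whiskered composite of the top generators of $s_h$ and $t_v$ to one of those of $t_h$ and $s_v$. For even $i$ the roles of $s_v$ and $t_v$ are exchanged. In general $\Theta^{\vec k;\vec l}$ is glued strictly from these pieces, one for each pair of a top generator of $\Theta^{\vec k}$ and one of $\Theta^{\vec l}$. The cosimplicial operators send a generator to the composite of the generators into which it is subdivided, or to an identity if it is collapsed.

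\begin{lemma}\label{lem.dictionary}
There is an isomorphism $\Theta^{\vec k;\vec l}\cong\nu(\Theta^{\vec k}\otimes\Theta^{\vec l})$, natural in $\vec k$ and $\vec l$.
\end{lemma}

This is only a translation of notation. We postpone the check to the end of Section~\ref{sec.cuts}.

\section{Slices and cuts}\label{sec.cuts}

Throughout this section $K$ is a Steiner complex. We first show that a cell never uses an element twice, and then find a direction in which the poset of proper cuts is contractible.

\begin{lemma}\label{lem.positive}
Let $u^-,u^+,c\ge0$ be chains with $\partial c=u^+-u^-$, where $u^\pm$ have degree $q$. Let $V$ be a set of elements with this property: if a member of $V$ consumes an element $a$ of degree $q$, then $V$ contains all producers of $a$. Then $u^-+\partial(c|_V)\ge0$.
\end{lemma}

\begin{proof}
If no member of $V$ consumes $a$, the coefficient of $a$ is at least $u^-(a)$. Otherwise nothing outside $V$ produces $a$. The chain also equals $u^+-\partial(c-c|_V)$, so the coefficient is then at least $u^+(a)$.
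\end{proof}

\begin{definition}
A \emph{$q$-slice} of a cell $x$ is a nonnegative $q$-chain of $K$ which differs from $x_q^-$ by a boundary.
\end{definition}

\begin{lemma}\label{lem.slice}
Let $x$ be a cell.
\begin{enumerate}
\item Every coefficient of a slice of $x$ is $0$ or $1$.
\item Every element of $\cl(x)$ occurs in a slice of $x$.
\item Among the elements occurring in a given $(q+1)$-slice, an element $a$ of degree $q$ has at most one producer and at most one consumer. If it has a producer there, then $x_q^-(a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a $(q+1)$-slice and $a$ an element of degree $q$. The set $V$ of elements less than $a$ satisfies the hypothesis of Lemma~\ref{lem.positive}, so $c_a=x_q^-+\partial(c|_V)$ is a $q$-slice. As $V$ contains all producers of $a$ and no consumer of $a$,
\begin{equation}\label{eq.count}
c_a(a)=x_q^-(a)+\sum_b c(b)\,(\partial^+b)(a)=x_q^+(a)+\sum_b c(b)\,(\partial^-b)(a).
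\end{equation}
A $0$-slice has augmentation $1$, so it is a vertex. If $c(b)\ge2$, choose $a$ produced by $b$; then $c_a(a)\ge2$. This proves (1) by induction on $q$, and (3) follows from (1) and \eqref{eq.count}. For (2), note that the $x_q^\pm$ are slices, and that if $b$ occurs in $c$ and $a$ occurs in $\partial b$, then $a$ occurs in $c_a$.
\end{proof}

\begin{lemma}\label{lem.disjoint}
If $x=y\#_jz$, then $\cl(x)=\cl(y)\cup\cl(z)$, and $\cl(y)\cap\cl(z)$ has no element of degree greater than $j$. In particular, a grid has the same closure as its composite.
\end{lemma}

\begin{proof}
Above degree $j$ the entries of $x$ are the sums of those of $y$ and $z$. The only other entry of $y$ or $z$ which need not be an entry of $x$ is $y_j^+=z_j^-=x_j^-+\partial y_{j+1}^-$. This gives the first claim. For $q>j$, the sum of a $q$-slice of $y$ and a $q$-slice of $z$ is a slice of $x$. So the second claim follows from parts (1) and (2) of Lemma~\ref{lem.slice}.
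\end{proof}

\begin{lemma}\label{lem.atom}
Suppose that $K=\cl(b)$. Then $\atom b$ is the only cell in which $b$ occurs, and every grid in which $b$ occurs factors uniquely through $\atom b:D_{|b|}\to K$.
\end{lemma}

\begin{proof}
Let $b$ occur in $x$. By Lemma~\ref{lem.slice}(1), $x$ agrees with $\atom b$ in degrees $\ge|b|$. Suppose that they agree above degree $q<|b|$. Since $\atom b_q^-$ and $\atom b_q^+$ have disjoint supports, $x_q^\pm=\atom b_q^\pm+w$ for some $w\ge0$. An element occurring in $w$ would also occur in a slice $c$ of $\atom b$, and so would have coefficient at least $2$ in the slice $c+w$ of $x$. Hence $w=0$, and $x=\atom b$ by induction.

A grid in which $b$ occurs therefore has composite $\atom b$. By Lemma~\ref{lem.disjoint}, in any $\#_j$-factorization of $\atom b$ one factor is $\atom b$ and the others are $d_j^\pm\atom b$. The cells $d_j^\pm\atom b$ have only trivial factorizations in later directions. Taking the directions in order, we see that every cell of the array is $\atom b$ or some $d_j^\pm\atom b$. So the grid factors through $D_{|b|}$, and it does so uniquely because $D_{|b|}\to K$ is injective.
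\end{proof}

We turn to complexes with several facets. Write $K_{>j}$ for the set of elements of degree greater than $j$, where $j\ge0$.

\begin{definition}
A subset $U\subseteq K_{>j}$ is a \emph{$j$-block} if, whenever $a,b\in K_{>j}$ and $a$ occurs in $\partial b$, it contains both or neither of $a,b$. A $j$-block is a \emph{$j$-cut} if, whenever one of its members consumes an element $a$ of degree $j$, it contains all producers of $a$. We write $\Cut_j(K)$ for the poset of $j$-cuts under inclusion. A cut is \emph{proper} if it is neither $\emptyset$ nor $K_{>j}$.
\end{definition}

Unions of $j$-cuts are $j$-cuts. If $U$ is a $j$-block, then $\partial(c|_U)=(\partial c)|_U$ for all chains $c$ of degree greater than $j+1$. In particular, for a $(j+1)$-chain $c$, the chain $\partial(c|_U)$ does not change when a boundary is added to $c$.

\begin{lemma}\label{lem.interface}
Suppose that $K=\cl(x)$ for a cell $x$, and let $U$ be a $j$-block. Let $e\in U$ and $e'\notin U$ have degree $j+1$, and let $a$ occur in both $\partial e$ and $\partial e'$. Then one of $e,e'$ produces $a$ and the other consumes it. If $e'$ is the producer, then $a$ has negative coefficient in $x_j^-+\partial(x_{j+1}^-|_U)$.
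\end{lemma}

\begin{proof}
Choose slices $c$ and $c'$ of $x$ in which $e$ and $e'$ respectively occur. Since $U$ and its complement $\bar U=K_{>j}\setminus U$ are blocks, $c''=c|_U+c'|_{\bar U}$ is again a slice, and both $e$ and $e'$ occur in it. Lemma~\ref{lem.slice}(3) gives the first claim. If $e'$ is the producer, it also shows that $x_j^-(a)=0$ and that $a$ has no producer in $c''|_U$. So $a$ has negative coefficient in $x_j^-+\partial(c''|_U)=x_j^-+\partial(x_{j+1}^-|_U)$.
\end{proof}

\begin{lemma}\label{lem.order}
Let $a\in\cl(b)$ with $a\neq b$. If $a$ has no producer in $\cl(b)$, then $a<b$. If it has no consumer in $\cl(b)$, then $a>b$.
\end{lemma}

\begin{proof}
We prove the first statement by descending induction on $|a|$. Let $e$ be the least consumer of $a$ in $\cl(b)$. Suppose that some $f\in\cl(b)$ produces $e$. Since $\partial\partial f=0$ and nothing in $\cl(b)$ produces $a$, the element $f$ must consume some consumer $e'$ of $a$. Then $e'<f<e$, a contradiction. So $e$ has no producer in $\cl(b)$, and $a<e\le b$. For the second statement, negate $\partial$ and reverse the order.
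\end{proof}

\begin{proposition}\label{prop.contractible}
Suppose that $K$ is the closure of a cell $x$ and has at least two facets. Then for some $j$ the poset of proper $j$-cuts is contractible.
\end{proposition}

\begin{proof}
Every vertex is a $0$-slice of $x$, so all vertices are homologous. Hence $K$ is not a disjoint union of two nonempty subcomplexes, and the closures of some two facets meet. Let $j$ be the largest degree of an element lying in the closures of two distinct facets. Then the sets $U_b=\cl(b)_{>j}$, for $b$ a facet, are disjoint $j$-blocks covering $K_{>j}$. Any $j$-block which meets $U_b$ contains it.

For distinct facets, write $b\to b'$ if some element $a$ of degree $j$ is produced in $U_b$ and consumed in $U_{b'}$. Such a pair exists. Indeed, an element of degree $j$ in the closures of two facets occurs in the boundary of an element of each closure, and Lemma~\ref{lem.interface} applies. The same lemma shows that if $a$ witnesses $b\to b'$, then $a$ has no consumer in $\cl(b)$ and no producer in $\cl(b')$. So $b<a<b'$ by Lemma~\ref{lem.order}.

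Choose $b\to b'$ with $b$ as small as possible. There is then no $b''\to b$, which says that $U_b$ is a cut. It is proper, since $U_b$ and $U_{b'}$ are nonempty. Suppose that $V$ is a cut with $V\cup U_b=K_{>j}$. Then $V$ contains $U_{b'}$. As $b\to b'$, it meets $U_b$, and so $V=K_{>j}$. Thus $V\mapsto V\cup U_b$ preserves proper cuts, and the inclusions $V\subseteq V\cup U_b\supseteq U_b$ give a homotopy from the identity to a constant map.
\end{proof}

\begin{example}
The choice of $j$ matters. The complex $\Theta^{2,1}$ consists of two bigons side by side. It has two incomparable proper $1$-cuts, one for each order in which the bigons can be applied. The proof selects $j=0$, for which there is exactly one proper cut. In $\Theta^2\otimes\Theta^1$, two lax squares share an edge. There is now no proper $0$-cut, and the proof selects $j=1$, for which there is again exactly one.
\end{example}

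\begin{proof}[Proof of Lemma~\ref{lem.dictionary}]
We use two results on strict categories: $\nu$ is fully faithful on Steiner complexes, and $\nu K$ is the computad freely generated by the atoms of $K$ \cite[Theorems 5.6 and 6.1]{Steiner}. In particular, $\nu$ takes unions of subcomplexes to strict pushouts.

Let $\theta$ be the top element of $D_i\otimes D_j$. By induction, the boundary of $\Theta^{(i);(j)}$ is $\nu$ of the complement of $\theta$. The formula $\partial\theta=t_h-s_h+(-1)^i(t_v-s_v)$ shows that the prescribed source and target of the last generator have top entries $\partial^-\theta$ and $\partial^+\theta$. Together with $\theta$ they form a cell, which is $\atom\theta$ by Lemma~\ref{lem.atom}, whatever whiskerings were used. Hence $\Theta^{(i);(j)}\cong\nu(D_i\otimes D_j)$, and gluing gives the general case. The cosimplicial operators agree because they induce the same chain maps.
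\end{proof}

\section{Excision}\label{sec.excision}

Fix an $r$-fold Segal space $\cC$, not necessarily complete. All complexes in this section have dimension at most $r$, and we write
\[ F(K)=\maps^h(NK,\cC). \]
Call a grid in $K$ \emph{full} if its closure is $K$. The grids which are not full form a multisimplicial subset $N'K\subseteq NK$.

\begin{proposition}\label{prop.full}
If $K$ has at least two facets, then $\maps^h(NK,\cC)\to\maps^h(N'K,\cC)$ is an equivalence.
\end{proposition}

\begin{proof}
We may assume that there is a full grid. Then $K$ is the closure of a cell, and we take $j$ as in Proposition~\ref{prop.contractible}. Fix all indices but the $(j+1)$st, and let $G'\subseteq G$ be the simplicial sets obtained from $N'K\subseteq NK$. By Lemma~\ref{lem.levelwise}, it suffices to show that $G'\to G$ is inner anodyne. By Lemma~\ref{lem.disjoint}, a simplex of $G$ is full exactly when its long edge is full. No vertex of $G$ is full, since $K_{>j}\ne\emptyset$.

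\textbf{From cuts to factorizations.} Let $g$ be a full edge of $G$, and abbreviate $p=(p_1,\dots,p_j)$. Given $j$-cuts $U_0\subseteq\dots\subseteq U_k$, define a $k$-simplex $h$ of $G$ which agrees with $g$ below degree $j$ by
\[ h(p;v)=g(p;0)+\partial\bigl(g(p,1;0)|_{U_v}\bigr),\qquad h(p,i,\dots)=g(p,1,\dots)|_{U_i\setminus U_{i-1}}. \]
The first formula gives $h$ in degree $j$, and the second gives it in all higher degrees. This is a chain map because the sets $U_i\setminus U_{i-1}$ are blocks, and it is nonnegative by Lemma~\ref{lem.positive}. We obtain a simplicial map
\[ \rho_g:\Cut_j(K)\longrightarrow G. \]
If $U_0=\emptyset$ and $U_k=K_{>j}$, then $h$ has long edge $g$. Otherwise $h$ lies in $G'$, because $\cl(h)_{>j}\subseteq U_k\setminus U_0$.

\textbf{From factorizations to cuts.} Let $h$ be any $k$-simplex with long edge $g$, and let $g_1,\dots,g_k$ be its consecutive edges. Their composite cells give a factorization $x=x^1\#_j\cdots\#_jx^k$ of the composite of $g$. By Lemma~\ref{lem.disjoint}, the sets $\cl(g_i)_{>j}$ are disjoint and cover $K_{>j}$, so they are blocks. Let $U_i$ be the union of the first $i$ of them. For $i\geq1$ we have
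\[ x_j^-+\partial(x_{j+1}^-|_{U_i})=(x^i)_j^+\ge0, \]
so $U_i$ is a cut by Lemma~\ref{lem.interface}. Moreover $g(p,1,\dots)=\sum_ih(p,i,\dots)$, and the $i$th summand is supported on $U_i\setminus U_{i-1}$. Hence $h=\rho_g(U_0,\dots,U_k)$. No other chain of cuts from $\emptyset$ to $K_{>j}$ maps to $h$, since its $i$th difference would have to contain $\cl(g_i)_{>j}$ for every $i$.

We have shown that $G$ is obtained from $G'$ by attaching, for each full edge $g$, a copy of $\Cut_j(K)$ along the chains which do not contain both $\emptyset$ and $K_{>j}$. Lemma~\ref{lem.poset} finishes the proof.
\end{proof}

\begin{theorem}[Excision]\label{thm.excision}
Let $f:K\to L$ be a morphism of Steiner complexes which takes a subcomplex $K'$ into a subcomplex $L'$. Suppose that
\begin{enumerate}
\item $f$ maps the elements outside $K'$ bijectively to the elements outside $L'$, and
\item $f(\cl(b))\subseteq\cl(fb)$ for every element $b$ outside $K'$.
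\end{enumerate}
Then $F(L)\to F(K)\times^h_{F(K')}F(L')$ is an equivalence. In particular, for subcomplexes $P$ and $Q$ of a Steiner complex,
\[ F(P\cup Q)\simeq F(P)\htimes{F(P\cap Q)}F(Q). \]
\end{theorem}

\begin{proof}
\textbf{Unions.} We have $NP\cap NQ=N(P\cap Q)$, and pushouts of multisimplicial sets along inclusions are homotopy pushouts. So for the last statement we must show that $\maps^h(-,\cC)$ inverts $NP\cup NQ\to N(P\cup Q)$. List the subcomplexes $M\subseteq P\cup Q$ contained in neither $P$ nor $Q$, in order of size, and adjoin the grids with closure $M$ for one $M$ at a time. Each step is a pushout of $N'M\to NM$. Each $M$ has at least two facets, because the closure of a single element lies in $P$ or in $Q$. Now apply Proposition~\ref{prop.full}.

\textbf{One element.} Let $b$ be a facet of a complex $M$, of degree $d$. By Lemma~\ref{lem.atom}, $N\cl(b)$ is the pushout of $N(\cl(b)\setminus b)\leftarrow N\partial D_d\hookrightarrow ND_d$. Since $M=(M\setminus b)\cup\cl(b)$, the atom $\atom b$ induces an equivalence
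\begin{equation}\label{eq.attach}
F(M)\simeq F(D_d)\htimes{F(\partial D_d)}F(M\setminus b).
\end{equation}

\textbf{The general case.} Adjoin the missing elements to $K'$, and their images to $L'$, one at a time in order of degree. This reduces us to the case $K=K'\cup\{b\}$ and $L=L'\cup\{fb\}$. By (2), $f\atom b$ is a cell of $\cl(fb)$ in which $fb$ occurs, so it equals $\atom{fb}$ by Lemma~\ref{lem.atom}. The claim follows from \eqref{eq.attach} for $K$ and for $L$, by cancellation of homotopy pullbacks.
\end{proof}

\begin{lemma}\label{lem.yoneda}
Evaluation at the identity grid is an equivalence $F(\Theta^{\vec k})\to\cC_{\vec k}$, natural in $\vec k\in\mathbb N^r$.
\end{lemma}

\begin{proof}
Let only one index $k$ of $\Theta^{\vec k}$ vary, and call the resulting complex $S_k$. For $k\ge2$ it is the union of a copy of $S_{k-1}$ and a copy of $S_1$, which meet in $S_0$. So $F(\Theta^{\vec\bullet})$ is Segal in each direction by Theorem~\ref{thm.excision}. Also $\Theta^{\vec k}$ does not depend on the indices after a zero. Both sides are thus $r$-fold Segal spaces, and it suffices to treat $\vec k=(d)$.

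We argue by induction on $d$, for all $r$ and $\cC$ at once. The case $d=0$ is clear. For $d>0$, a grid in $D_d$ is a monotone map $[k_1]\to[1]$ together with, if this map is surjective, a grid in $D_{d-1}$ of shape $(k_2,\dots,k_r)$. So $ND_d$ is the external product $\Delta^1\boxtimes ND_{d-1}$ with each of its two ends collapsed to a point. Applying the inductive hypothesis to $\cC_{1,\vec\bullet}$ and $\cC_{0,\vec\bullet}$ gives
\[ F(D_d)\simeq\cC_{(d)}\htimes{\cC_{0,(d-1)}\times\cC_{0,(d-1)}}(\cC_0\times\cC_0). \]
This is $\cC_{(d)}$ by essential constancy.
\end{proof}

\section{The (op)lax square is a double \texorpdfstring{$(\infty,n)$}{(infinity,n)}-category}\label{sec.main}

We now take $\cC$ to be a complete $n$-fold Segal space and $r=2n$. By Lemma~\ref{lem.dictionary},
\[ \cC^\Box_{\vec k;\vec l}=F(\Theta^{\vec k}\otimes\Theta^{\vec l}). \]
One piece of notation is needed for the proof of completeness.

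\begin{definition}
Let $L$ and $B$ be Steiner complexes, with $L$ of dimension at most $d$. The \emph{substitution} $L[B]$ \emph{in degree $d$} is obtained from $L$ by replacing each element $\theta$ of degree $d$ by elements $\theta b$ of degree $d+|b|$, one for each element $b$ of $B$. We set $\partial(\theta b)=\partial\theta$ if $b$ is a vertex, and $\partial(\theta b)=\theta\,\partial b$ otherwise.
\end{definition}

This is a Steiner complex. To order it, put the $\theta b$ in the place of $\theta$, in the order of $B$. The atom of $\theta b$ is $\atom\theta$ below degree $d$, and $\theta\atom b$ from degree $d$ on. The construction is functorial in $B$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
\textbf{Essential constancy.} The complex $\Theta^{\vec k}$ does not depend on the indices after a zero, so the relevant degeneracy maps are identities.

For the other two conditions, let one index $k$ vary and fix the rest. Write
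\[ S_k=\Theta^{k_1,\dots,k_j,k,\vec m},\qquad B_k=\Theta^{k,\vec m},\qquad T=\Theta^{\vec l}. \]
Then $B_0$ is a point, and $S_k=S_0[B_k]$, with substitution in degree $j$. We must show that $F(S_\bullet\otimes T)$ and $F(T\otimes S_\bullet)$ are complete Segal spaces.

\textbf{Segal condition.} For $k\geq 2$, the complex $S_k\otimes T$ is the union of copies of $S_{k-1}\otimes T$ and $S_1\otimes T$, which meet in $S_0\otimes T$. The same holds with the factors reversed. Apply Theorem~\ref{thm.excision}.

\textbf{Completeness.} We begin with $S_\bullet\otimes T$. For a subcomplex $W\subseteq S_0\otimes T$, let $W_k\subseteq S_k\otimes T$ be the subcomplex obtained by replacing each $s\otimes t\in W$ with $|s|=j$ by all of the $sb\otimes t$. This is a cosimplicial complex with $W_0=W$, and its formation respects unions and intersections. We show by induction on the size of $W$ that $F(W_\bullet)$ is $E$-local. The case $W=S_0\otimes T$ is the desired statement.

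The claim is trivial if $W$ is empty. If $W$ has at least two facets, it is a union of two proper subcomplexes, and the claim follows from excision and the inductive hypothesis. So let $W=\cl(\theta)$ with $\theta=s\otimes t$. If $|s|<j$, then $W_\bullet$ is constant. Assume therefore that $|s|=j$, and put $d=|\theta|$ and $W'=W\setminus\theta$.

Substituting in degree $d$, we have morphisms, natural in $k$,
\[ W_k\longrightarrow W[B_k]\longleftarrow D_d[B_k]. \]
The right one is $\atom\theta$ on $\partial D_d$, and matches the two copies of $B_k$. The left one is the codegeneracy $W'_k\to W'$ on $W'_k$, and sends $sb\otimes t$ to $\theta b$. To see that it is a chain map, consider
\[ \partial(sb\otimes t)=\partial(sb)\otimes t+(-1)^{|sb|}\,sb\otimes\partial t. \]
If $b$ is a vertex, this is sent to $\partial\theta$. Otherwise the codegeneracy kills the second term, and the first is sent to $\theta\,\partial b$.

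Both morphisms satisfy the hypotheses of Theorem~\ref{thm.excision}, for the subcomplexes $W'_k\to W'\leftarrow\partial D_d$. Condition (1) is clear, and (2) holds because $\cl(\theta b)=W'\cup\{\theta b':b'\in\cl(b)\}$. We get equivalences of simplicial spaces
\[ F(W_\bullet)\htimes{F(W'_\bullet)}F(W')\;\simeq\;F(W[B_\bullet])\;\simeq\;F(D_d[B_\bullet])\htimes{F(\partial D_d)}F(W'). \]
Now $D_d[B_k]=\Theta^{(d),k,\vec m}$, and this multi-index has length $|t|+n\le2n$. By Lemma~\ref{lem.yoneda}, $F(D_d[B_\bullet])\simeq\cC_{(d),\bullet,\vec m}$, which is complete by hypothesis. The other two terms on the right are constant, so the whole expression is $E$-local. By induction $F(W'_\bullet)$ is $E$-local as well. Lemma~\ref{lem.fiber} now shows that $F(W_\bullet)$ is $E$-local.

For $T\otimes S_\bullet$ the argument differs only by a sign. The map $t\otimes sb\mapsto\theta b$ is a chain map to $W[B_k]$ when $|t|$ is even. When $|t|$ is odd it is a chain map to $W[\bar B_k]$, where $\bar B_k$ is $B_k$ with negated differential and reversed order. Reversing $[k]$ and each $[m_i]$ identifies $\bar B_k$ with $B_k$. So $F(D_d[\bar B_\bullet])$ is the opposite of the complete Segal space $\cC_{(d),\bullet,\vec m}$, and is again complete.
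\end{proof}

\begin{remark}
Of $T$ we used only that it is a Steiner complex. Taking $r\geq n+\dim T$, the same proof shows that $\vec k\mapsto F(\Theta^{\vec k}\otimes T)$ and $\vec k\mapsto F(T\otimes\Theta^{\vec k})$ are complete $n$-fold Segal spaces for every Steiner complex $T$.
\end{remark}

\begin{thebibliography}{Cam23b}

\bibitem[Cam23a]{CamPaste}
T.~Campion, \emph{An $(\infty,n)$-categorical pasting theorem}, arXiv:2311.00200.

\bibitem[Cam23b]{CamGray}
T.~Campion, \emph{The Gray tensor product of $(\infty,n)$-categories}, arXiv:2311.00205.

\bibitem[Cha26]{Chanavat}
C.~Chanavat, \emph{A strengthened $(\infty,n)$-categorical pasting theorem}, arXiv:2603.22242.

\bibitem[For22]{Forest}
S.~Forest, \emph{Unifying notions of pasting diagrams}, Higher Structures \textbf{6} (2022), 1--79.

\bibitem[Had24]{Had}
A.~Hadzihasanovic, \emph{Combinatorics of higher-categorical diagrams}, arXiv:2404.07273.

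\bibitem[JFS17]{JFS}
T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. \textbf{307} (2017), 147--223; arXiv:1502.06526.

\bibitem[JT07]{JT}
A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. \textbf{431} (2007), 277--326.

\bibitem[KN26]{KN}
S.~Keidar and L.~Neuhauser, \emph{The Gray product of $(\infty,n)$-categories via lax grids}, arXiv:2606.27574.

\bibitem[Lou24]{Loubaton}
F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, arXiv:2406.05425.

\bibitem[MPD]{Moduli}
\emph{The moduli of pasting diagrams for $(\infty,n)$-categories}, preprint, arXiv:2612.47110.

\bibitem[Rez01]{Rezk}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem[Ste04]{Steiner}
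R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. \textbf{6} (2004), 175--200; arXiv:math/0403237.

\end{thebibliography}

\end{document}
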